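\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,booktabs}
\usepackage[hidelinks]{hyperref}
\setlist{leftmargin=*,itemsep=3pt,topsep=5pt}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\ind}{\mathbf1}
\newcommand{\op}{\mathrm{op}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\newcommand{\cR}{\mathcal R}
\newcommand{\mv}{\mathfrak m}
\newcommand{\eps}{\varepsilon}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{example}{Example}
\numberwithin{equation}{section}

\title{On the Tail and the Higher Moments of the Shadow Size\\ in the Simplex Method}
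\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The average-case and smoothed analyses of the simplex method rest on the shadow size $N$, the number of vertices of a planar projection of a random polyhedron. The mean of $N$ is known to be polynomial. Borgwardt asked whether its higher moments can be bounded as well, and the existing answers need a number of constraints that is at least exponential in the dimension.

We answer this question for Gaussian and for smoothed linear programs, in every dimension $d$ and for every number of constraints $n$. If $\sigma$ is the noise level, we prove that $\Prob(N\ge t)\le\exp\{-c\log^3t/(\log\log t)^2\}$ for all $t\ge(n/\sigma)^C$. In particular, every $L^q$ norm of $N$ is polynomial, with a degree that does not depend on $q$. The exponent $3$ is optimal: for standard Gaussian constraints with $n\ge3d$ and $d$ large, $\Prob(N\ge t)\ge\exp\{-C\log^3t\}$ whenever $n\le t\le2^{d/20}$. The proof of the upper bound shows that a large shadow forces a long chain of near-degeneracies, each of which is unlikely given a smaller linear program that determines the rest of the chain.
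\end{abstract}

\noindent\textbf{Keywords:} simplex method; shadow vertex rule; smoothed analysis; higher moments; random polytopes; anti-concentration.

\tableofcontents

\section{Introduction}\label{sec:intro}

\subsection{Main challenge and summary of contributions}

The simplex method is fast in practice and exponential in the worst case. Two well-known explanations are the average-case analysis of Borgwardt \cite{Bor87} and the smoothed analysis of Spielman and Teng \cite{ST04}. Both concern the shadow vertex pivot rule \cite{GS55}, which walks along the boundary of a two-dimensional projection of the feasible region. Both therefore come down to one random variable, the number $N$ of vertices of that projection.

These analyses bound $\E N$. A bound on the mean gives only $\Prob(N\ge t)\le\E N/t$. Since $N$ can be exponentially large \cite{Mur80,Gol83}, it does not even exclude an exponential variance. Borgwardt asked whether the higher moments of $N$ can be bounded; see \cite[Section~3]{BDG22}. To our knowledge, no polynomial bound on $\E N^2$ was available when the number $n$ of constraints is polynomial in the dimension $d$, even for independent standard Gaussian constraints.

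The obstacle is dependence. If $n$ is enormous compared with $d$, distant parts of the shadow involve different constraints and are almost independent. If $n$ is comparable with $d$, each vertex involves a constant fraction of all the constraints, and one accident in the data can affect the whole path. This leaves two questions.
\begin{itemize}
\item[] \textbf{Q.1}: Are the variance and the higher moments of $N$ polynomial in all dimensions?
\item[] \textbf{Q.2}: How unlikely is a shadow of superpolynomial size?
\end{itemize}
With $\sigma\le1$ the noise level, our answers are the following. Precise statements appear in Section~\ref{sec:setting}.
\begin{itemize}
\item For every smoothed linear program, and in particular in Borgwardt's Gaussian model,
\[
(\E N^q)^{1/q}\le(n/\sigma)^C+\exp\{C\sqrt q\,\log(q+1)\},\qquad q\ge1,
\]
where $C$ is an absolute constant. The answer to Q.1 is thus affirmative.
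\item Beyond a fixed polynomial threshold, $\Prob(N\ge t)\le\exp\{-(\log t)^{3-o(1)}\}$. In the Gaussian model with $n\ge3d$ the reverse inequality holds as well, up to $t=2^{d/20}$. This answers Q.2 up to a factor $(\log\log t)^2$ in the exponent.
\end{itemize}

\subsection{Related work}

Borgwardt \cite{Bor87} bounded $\E N$ for rotationally symmetric constraints. In the smoothed model, the bound of \cite{ST04} was improved in a series of papers, including \cite{Ver09,DH20,HLZ25}. For a fixed plane and small $\sigma$, Huiberts, Lee and Zhang \cite{HLZ25} obtain $\E N=O(\sigma^{-3/2}d^{13/4}\log^{5/4}n)$. Bach and Huiberts \cite{BH25} reduce the dependence on the noise to $\sigma^{-1/2}$ when one direction of the plane is random. All these upper bounds concern the first moment.

Two papers are closest to ours. K\"ufer \cite{Kuf95} studied the variance for rotationally invariant laws in the unit ball, with $d$ fixed and $n\to\infty$. Bonnet, Dadush, Grupel, Huiberts and Livshyts \cite{BDG22} proved a tail bound for a Poisson number of constraints drawn uniformly from the sphere. It yields concentration around the mean when $n\ge2^{\Omega(d^3)}$, and so answers Borgwardt's question in the asymptotic regime. Our results differ from theirs in two respects.
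\begin{enumerate}
\item Our upper bound needs no relation between $n$ and $d$ and no symmetry, so it covers smoothed instances. On the other hand, it does not give concentration around the mean, and it does not cover the uniform law on the sphere.
\item The argument of \cite{BDG22} splits the shadow into nearly independent local pieces. We use conditioning along a chain of smaller linear programs instead.
\end{enumerate}

Several ingredients of our proof have precedents. Counting shadow vertices by showing that a typical one is well separated from its neighbours goes back to \cite{ST04,KS06}. The use of slacks and multipliers of comparable size is closest to \cite{KM13,HLZ25,BH25}, and the use of log-Lipschitz densities follows \cite{DH20}. Lin et al.\ \cite{LLM26} count the blocks of a penalized estimator that are near an activation boundary by a small-ball bound, conditionally on a problem with an observation deleted and a block clamped; Lemma~\ref{lem:anti} is an estimate of this kind. Lemma~\ref{lem:rank} is a variant of the standard volume argument by which perturbed identity matrices have large rank \cite{Alo09}. Union bounds over algorithmically extracted certificates are used for smoothed Pareto sets in \cite{MO12,BR15}, and \cite{BR15} bounds all moments in that setting. Our lower bound plants a deformed product of the type studied in \cite{Gol83,AZ99,GHOT13}. That an exponential shadow can survive exponentially small noise was shown in \cite{HLZ25}.

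\subsection{Notation}

We write $[n]=\{1,\dots,n\}$. Logarithms are natural. The Euclidean norm is $\|\cdot\|$. For matrices, $\|\cdot\|_{\op}$, $\|\cdot\|_F$ and $\|\cdot\|_{\max}$ are the operator norm, the Frobenius norm and the largest modulus of an entry. A subscripted set selects rows or entries. The symbol $\ind$ denotes the all-ones vector or, with a subscript, an indicator. The letters $c,C$ stand for positive absolute constants that may change from line to line.

\subsection{Organization}

Section~\ref{sec:setting} states the model and the two theorems. Section~\ref{sec:upper} proves the upper bound and Section~\ref{sec:lower} the lower bound. Section~\ref{sec:discussion} describes the limits of the results. The lemmas and the proposition used along the way are proved in the appendices.

\section{Model, assumptions, and main results}\label{sec:setting}

\subsection{The linear program and its shadow}

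Let $n>d\ge2$. The data are the columns $v_i=(a_i,b_i)\in\R^d\times\R$ of a random matrix $V\in\R^{(d+1)\times n}$, and the feasible region is
\[
K=\{x\in\R^d:a_i^\top x\le b_i\text{ for all }i\in[n]\}.
\]
Fix a two-dimensional subspace $W\subseteq\R^d$. The \emph{shadow} is the orthogonal projection of $K$ onto $W$, and the \emph{shadow size} $N$ is its number of vertices. The shadow vertex rule moves the objective along a segment in $W$ and follows the maximizer, so $N$ bounds its number of pivots.

\subsection{The assumption on the data}

We need only that slightly mixing the constraints does not reduce their density by much.

\begin{assumption}[Stable density]\label{ass:stable}
The matrix $V$ has a Lebesgue density $f$. There are a number $0<\delta\le1/(20n)$ and a Borel set $\Omega$ with $\Prob(V\notin\Omega)\le e^{-n^4}$ such that
\[
f(V+VE)\ge\tfrac12f(V)\qquad\text{for all }V\in\Omega\text{ and }E\in\R^{n\times n}\text{ with }\|E\|_{\max}\le\delta .
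\]
\end{assumption}

Both of the following standard models satisfy this assumption with $\delta=c\sigma^2n^{-9}$; see Lemma~\ref{lem:examples}. In both, $0<\sigma\le1$.

\begin{example}[Smoothed linear programs]\label{ex:general}
The $v_i\sim\mathcal N(\bar v_i,\sigma^2I_{d+1})$ are independent, with arbitrary centres satisfying $\|\bar v_i\|\le1$.
\end{example}

\begin{example}[Smoothed unit linear programs]\label{ex:unit}
The constraints are $a_i^\top x\le1$, where the $a_i\sim\mathcal N(\bar a_i,\sigma^2I_d)$ are independent and $\|\bar a_i\|\le1$. To give $V$ a density, we multiply the $i$th constraint by $\rho_i=\exp(\xi_i/n^2)$, with independent standard normal $\xi_i$. This does not change $K$. The case $\bar a_i=0$, $\sigma=1$ is \emph{Borgwardt's Gaussian model}.
\end{example}

\subsection{Main results}

\begin{theorem}\label{thm:upper}
Under Assumption~\ref{ass:stable}, for every fixed plane $W$,
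\begin{equation}\label{eq:tail}
\Prob(N\ge t)\le\exp\Big\{-c\,\frac{\log^3t}{(\log\log t)^2}\Big\}\qquad\text{for all }t\ge\delta^{-C}.
\end{equation}
Consequently, for every $q\ge1$,
\begin{equation}\label{eq:moments}
(\E N^q)^{1/q}\le\delta^{-C}+\exp\{C\sqrt q\,\log(q+1)\}.
\end{equation}
In Examples~\ref{ex:general} and~\ref{ex:unit}, both statements hold with $(n/\sigma)^C$ in place of $\delta^{-C}$.
\end{theorem}

The exponent $3$ in \eqref{eq:tail} and the power $\sqrt q$ in \eqref{eq:moments} cannot be improved, even without an adversary.

\begin{theorem}\label{thm:lower}
In Borgwardt's Gaussian model, let $d\ge C$ and $n\ge3d$. Then, for every fixed plane $W$,
\begin{equation}\label{eq:lower}
\Prob(N\ge t)\ge\exp\{-C\log^3t\}\qquad\text{for all }n\le t\le2^{d/20}.
\end{equation}
Consequently, $(\E N^q)^{1/q}\ge\exp\{c\sqrt q\}$ whenever $C\log^2n\le q\le cd^2$.
\end{theorem}

\section{Proof of Theorem~\ref{thm:upper}}\label{sec:upper}

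We prove the theorem simultaneously for all programs obtained by deleting constraints or turning them into equalities. Section~\ref{sec:flags} defines these programs. Section~\ref{sec:anti} shows that a very small multiplier or slack is unlikely, even conditionally on a smaller program. Section~\ref{sec:det} shows deterministically that a large shadow produces a long chain of such degeneracies. Section~\ref{sec:complete} combines the two to bound the tail at one level by the tail at a higher level, and concludes by downward induction.

\subsection{Flags, minors, and measurability}\label{sec:flags}

Put $U=W\times\R$, a three-dimensional subspace of $\R^{d+1}$. Call $V$ \emph{generic} if any $d+1$ columns are independent, any $d$ of the $a_i$ are independent, and no nontrivial combination of $d-2$ columns lies in $U$. Lebesgue-almost every matrix is generic. All counts below are set to zero for the other matrices.

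\paragraph{Flags.}
A \emph{frame} is a pair $F=(P_F,Z_F)$ of disjoint subsets of $[n]$ with $|P_F|=d-1$ and $|Z_F|=n-d$. The one remaining index is its \emph{spare index}. For generic $V$ there are vectors $\lambda^F,s^F\in\R^n$, each unique up to a nonzero factor, such that
\begin{equation}\label{eq:frame}
\supp\lambda^F=P_F,\quad V\lambda^F\in U,\qquad
\supp s^F=Z_F,\quad s^F=V^\top u^F\text{ for some }u^F\in\R^{d+1}.
\end{equation}
They play the roles of multipliers and slacks.

A \emph{minor} is a pair $M=(\cC,\cD)$ of disjoint subsets of $[n]$. Indices in $\cC$ are \emph{contracted}, those in $\cD$ are \emph{deleted}, and the others are \emph{free}. A frame is \emph{compatible} with $M$ if $\cC\subseteq P_F$ and $\cD\subseteq Z_F$. It is a \emph{flag} of $M$ if, in addition, the nonzero free entries of $\lambda^F$ have a common sign, and the nonzero free entries of $s^F$ have a common sign. Let $\Phi(M)\le3^n$ be the number of flags of $M$.

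\paragraph{Moves.}
A \emph{move} $\mv$ from $M$ to a minor $M'$ is specified by a type, a free index $h$, a nonempty set $S$ of other free indices, a \emph{precision} $\eta\in(0,1)$, and one of the two ways of forming $M'$ in the table below. Its \emph{weight} is $|S|$. A flag $F$ of $M$ \emph{witnesses} the move if it satisfies the condition in the table, and $Y(\mv)$ is the number of witnesses.
\begin{center}
\begin{tabular}{lll}
\toprule
Type&Condition on $F$&Passage from $M$ to $M'$\\
\midrule
primal&$S\cup\{h\}\subseteq P_F$, \ $\max_{i\in S}|\lambda^F_i|\le\eta|\lambda^F_h|$&delete $h$, or contract $S$\\
dual&$S\cup\{h\}\subseteq Z_F$, \ $\max_{i\in S}|s^F_i|\le\eta|s^F_h|$&contract $h$, or delete $S$\\
\bottomrule
\end{tabular}
\end{center}
Minors and moves do not depend on $V$. The number of moves from $M$ with weight $w$ and a given precision is at most
\begin{equation}\label{eq:movecount}
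4n^{w+1}\le(2n)^{2w}.
\end{equation}

\paragraph{The information in a minor.}
For $i\ne j$ and $z\in\R$, the \emph{shear} $(i,j,z)$ replaces $v_j$ by $v_j+zv_i$. It preserves Lebesgue measure. Call it \emph{harmless} for $M$ if $i\in\cC$ or $j\in\cD$. Let $\Sigma_M$ be the $\sigma$-field of Borel sets of matrices that are invariant, up to Lebesgue-null sets, under each harmless shear. If a move leads from $M$ to $M'$, then $\Sigma_{M'}\subseteq\Sigma_M$.

\begin{lemma}[Flags and shears]\label{lem:flags}
\leavevmode
\begin{enumerate}[label=(\alph*)]
\item For generic $V$, we have $N\le\Phi(\varnothing,\varnothing)$.
\item Suppose that the shear $(i,j,z)$ maps a generic matrix to a generic matrix, and that $i\in P_F$ or $j\in Z_F$. Then it changes $\lambda^F$ into $\lambda^F-z\lambda^F_je_i$ and $s^F$ into $s^F+zs^F_ie_j$.
\item For every move $\mv$ from $M$, the count $Y(\mv)$ is $\Sigma_M$-measurable.
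\end{enumerate}
\end{lemma}

\subsection{Conditional anti-concentration}\label{sec:anti}

The next lemma contains the only use of the stability of the density.

\begin{lemma}[Witnesses are conditionally rare]\label{lem:anti}
If $\mv$ is a move from $M$ to $M'$ with weight $w$ and precision $\eta$, then
\begin{equation}\label{eq:anti}
\E[Y(\mv)\ind_\Omega\mid\Sigma_{M'}]\le2(\eta/\delta)^w\,\E[\Phi(M)\mid\Sigma_{M'}]\qquad\text{almost surely.}
\end{equation}
\end{lemma}

Let $\cR_M$ be the event that $V$ is generic and that no move from $M$ of weight one and precision $\delta e^{-n^4}$ has a witness. On $\cR_M$, for every flag $F$ of $M$, the ratio of any two nonzero free entries of $\lambda^F$ exceeds $\delta e^{-n^4}$, and the same holds for $s^F$. There are at most $2n^2$ conditions to exclude, so taking expectations in \eqref{eq:anti} gives
\begin{equation}\label{eq:regular}
\Prob(\cR_M^c)\le(1+4n^23^n)e^{-n^4}.
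\end{equation}

\subsection{Deterministic bounds}\label{sec:det}

In this subsection $V$ is a fixed generic matrix. A \emph{family} in $M$ is a nonempty set $\cG$ of flags of $M$ with a common spare index. An index \emph{varies} in $\cG$ if it lies in $P_F\cap Z_G$ for some $F,G\in\cG$. Varying indices are free, and a family with no varying index has one member.

To \emph{perform} a move from $M$ to $M'$ on $\cG$ is to keep only the members compatible with $M'$. They are flags of both $M$ and $M'$. Fix an integer $J\ge5$. A move of weight $w$ is
\begin{itemize}
\item \emph{cheap} if $w\le J$ and performing it keeps at least $J^{-w/J}|\cG|$ members;
\item \emph{popular} if at least $\delta^{3w}|\cG|$ members witness it.
\end{itemize}
A set $T$ of indices is \emph{$(\eta,m)$-balanced} for $\cG$ if, for every $F\in\cG$, at most $m$ nonzero entries of $\lambda^F_T$ have modulus at most $\eta\|\lambda^F_T\|_\infty$, and the same holds for $s^F_T$. This property passes to subfamilies and to smaller $\eta$.

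For a free index $i$ other than the spare one, let $p_i$ be the fraction of $F\in\cG$ with $i\in P_F$. Split these indices into
\begin{equation}\label{eq:classes}
T^+=\{i:p_i\ge1-1/J\},\qquad T^-=\{i:p_i\le1/J\},\qquad T^0=\{i:1/J<p_i<1-1/J\}.
\end{equation}

\begin{lemma}[Balancing]\label{lem:balance}
Let $\cG$ be a family in $M$ for which no move from $M$ of precision $\eta$ is both cheap and popular. Then there is a subfamily of size at least $|\cG|/2$ for which the sets $T^+,T^-$ of \eqref{eq:classes} are $(\eta,0)$-balanced and $T^0$ is $(\eta,J)$-balanced.
\end{lemma}

A balanced set cannot vary much, because $U$ has dimension three.

\begin{lemma}[Rank bound]\label{lem:rank}
Suppose that $\cR_M$ holds and $\eta\le\delta^{43}$. Let $\cG$ be a family in $M$, and let $T_1,\dots,T_b$, $1\le b\le4$, be sets of free indices whose union contains every varying index. Suppose that each $T_a$ is $(\eta,m_a)$-balanced. Then there are $a\le b$ and a subfamily $\cG'$ with $|\cG'|\ge\eta^7|\cG|$ such that
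\[
|P_F\cap Z_G\cap T_a|\le2m_a\qquad\text{for all }F,G\in\cG'.
\]
\end{lemma}

Now let $0<\eps\le\delta^{50}$, and set
\begin{equation}\label{eq:parameters}
t=\eps^{-3000},\qquad\eta_1=\eps^4,\qquad\eta_2=\eps^{88},\qquad J=\max\{j\in\mathbb N:j^{12j}\le1/\eps\}.
\end{equation}
Since $\delta\le1/60$, we have $J\ge5$. A \emph{script} from $M$ is a sequence of consecutive moves starting at $M$, with precisions in $\{\eta_1,\eta_2\}$, individual weights at most $J$, and total weight in $[J^2,2J^2)$. It is \emph{abundant} if each of its moves $\mv$, of weight $w$ and precision $\eta$, satisfies
\begin{equation}\label{eq:abundant}
Y(\mv)\ge(\delta^3\eta/\eps^3)^w\,t .
\end{equation}

\begin{proposition}\label{prop:script}
If $\cR_M$ holds and $\Phi(M)\ge t$, then some script from $M$ is abundant.
\end{proposition}

\subsection{Exceptional events and completion of the proof}\label{sec:complete}

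\paragraph{Proof of \eqref{eq:tail}.}
Put $\gamma=1/3000$, $\psi(L)=c_0L^3/\log^2L$ and $L_0=C_0\log(1/\delta)$. The absolute constant $c_0\le1$ is fixed below, and $C_0$ is then taken sufficiently large. By Lemma~\ref{lem:flags}(a), it suffices to prove that
\begin{equation}\label{eq:claim}
\Prob(\Phi(M)\ge e^L)\le e^{-\psi(L)}\qquad\text{for every minor $M$ and every }L\ge L_0.
\end{equation}
This is trivial for $L>2n$, since $\Phi(M)\le3^n$. It therefore suffices to prove \eqref{eq:claim} at a level $L\in[L_0,2n]$, assuming it for all minors at all levels at least $L'=(1+\gamma)L$. Finitely many such steps cover $[L_0,2n]$. Note that $L\ge C_0$ and $n\ge C_0/2$ are both large.

Take $\eps=e^{-\gamma L}\le\delta^{50}$ in \eqref{eq:parameters}, so that $t=e^L$ and $t/\eps=e^{L'}$. The definition of $J$ gives $cL/\log L\le J\le L/\log L$. We can thus choose first $c_0$ and then $C_0$ so that
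\begin{equation}\label{eq:constants}
\eps^{J^2}\le e^{-2\psi(L)},\qquad\delta^{-5J^2}\le e^{\gamma\psi(L)/2}.
\end{equation}
By \eqref{eq:movecount}, the number of scripts from $M$ with total weight $w$ is at most $2^w\cdot2^w(2n)^{2w}\le\delta^{-2w}$. The two factors $2^w$ count the weight sequences and the precisions. In particular, at most $\delta^{-5J^2}$ moves occur in scripts from $M$.

For such a move $\mv$, leading to a minor $M'$ and having weight $w$ and precision $\eta$, define
\[
y(\mv)=5(\eta/\delta)^w\,t/\eps,\qquad
\mathcal A(\mv)=\big\{\E[Y(\mv)\mid\Sigma_{M'}]\le y(\mv)\big\}\in\Sigma_{M'}.
\]

\emph{Scripts on the events $\mathcal A(\mv)$.}
Fix a script $\mv_1,\dots,\mv_\ell$, where $\mv_a$ leads from $M_{a-1}$ to $M_a$. The fields $\Sigma_{M_a}$ decrease in $a$. By Lemma~\ref{lem:flags}(c), the variables $Y(\mv_b)$ for $b>a$ and the events $\mathcal A(\mv_b)$ for $b\ge a$ are $\Sigma_{M_a}$-measurable. Conditioning on $\Sigma_{M_1},\Sigma_{M_2},\dots$ in turn gives
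\[
\E\prod_{a=1}^\ell Y(\mv_a)\ind_{\mathcal A(\mv_a)}\le\prod_{a=1}^\ell y(\mv_a).
\]
For a move of weight $w$, the ratio of $y(\mv)$ to the right side of \eqref{eq:abundant} is $5\eps^{-1}(\eps^3/\delta^4)^w\le(\eps^2/\delta^5)^w$. By Markov's inequality and a union bound, the probability that some script is abundant while all its events $\mathcal A(\mv_a)$ hold is at most
\begin{equation}\label{eq:goodscripts}
\sum_{w\ge J^2}(\eps^2/\delta^7)^w\le2\eps^{J^2}\le2e^{-2\psi(L)}.
\end{equation}

\emph{The exceptional events $\mathcal A(\mv)^c$.}
Let $\mv$ lead from $M''$ to $M'$, and put $X=\Phi(M'')\ind_{\{\Phi(M'')\ge t/\eps\}}$. Lemma~\ref{lem:anti} gives
\[
\E[Y(\mv)\mid\Sigma_{M'}]\le2(\eta/\delta)^w\big(t/\eps+\E[X\mid\Sigma_{M'}]\big)+3^n\,\Prob(\Omega^c\mid\Sigma_{M'}).
\]
Since $\eta_2^J\le(\eta/\delta)^w$, the event $\mathcal A(\mv)$ holds unless $\E[X\mid\Sigma_{M'}]>1$ or $3^n\Prob(\Omega^c\mid\Sigma_{M'})>\eta_2^J$. Hence
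\[
\Prob(\mathcal A(\mv)^c)\le\E X+3^n\eta_2^{-J}e^{-n^4}.
\]
On $[L_0,\infty)$ we have $\psi'\ge2$, and $\psi(L)/L^2$ is increasing. The induction hypothesis therefore gives
\[
\E X\le\sum_{j\ge0}e^{L'+j+1-\psi(L'+j)}\le2e^{L'+1-\psi(L')}\le e^{2L-(1+2\gamma)\psi(L)}.
\]
Moreover, $\eta_2^{-J}\le e^{L^2}\le e^{4n^2}$ and $\psi(L)\le8n^3$. Thus $3^n\eta_2^{-J}e^{-n^4}$ and the right side of \eqref{eq:regular} are both at most $e^{-2\psi(L)}$.

Combining these estimates with Proposition~\ref{prop:script}, \eqref{eq:constants} and \eqref{eq:goodscripts}, we obtain
\[
\Prob(\Phi(M)\ge t)\le3e^{-2\psi(L)}+e^{\gamma\psi(L)/2}\big(e^{2L-(1+2\gamma)\psi(L)}+e^{-2\psi(L)}\big)\le e^{-\psi(L)}
\]
for sufficiently large $C_0$. This proves \eqref{eq:claim}.

\paragraph{Proof of \eqref{eq:moments}.}
Let $L_q=C\sqrt q\log(q+1)$, with $C$ so large that $\psi(L)\ge(q+1)L$ for $L\ge L_q$. Then $qL-\psi(L)\le(q+1)L_q-L$ for all $L\ge L_0$, and
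\[
\E N^q\le e^{qL_0}+\sum_{j\ge0}e^{q(L_0+j+1)-\psi(L_0+j)}\le e^{qL_0}+2e^{q+(q+1)L_q}.
\]
Taking $q$th roots gives \eqref{eq:moments}. The statement about the two examples follows from Lemma~\ref{lem:examples}.\qed

\section{Proof of Theorem~\ref{thm:lower}}\label{sec:lower}

We plant a small polyhedron with an exponential shadow inside a face of $K$. This constrains $O(\log^2t)$ Gaussian coordinates, each to precision $t^{-O(1)}$. Apart from the symmetries of the model, we use Lemmas~\ref{lem:gadget} and~\ref{lem:base}.

\begin{proof}
\noindent\textbf{Step 1: a well-conditioned vertex in fewer dimensions.}
Let $k=\lceil\log_2t\rceil+1$, so that $\log n\le k\le d/10$. Put $m=d-k-1$, $n'=n-2k$ and $\zeta=100^{-k}$. Write $\R^d=\R^m\times\R^{k+1}$. Let $e$ be the first coordinate vector of $\R^m$, and let $e_0,\dots,e_k$ be those of $\R^{k+1}$. By rotation invariance, we may assume that $W$ is spanned by $(e,0)$ and $(0,e_0)$.

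Write the first $n'$ rows of the constraint matrix as $(A',G)$, with $A'\in\R^{n'\times m}$, and the last $2k$ rows as $A''$. Condition on $A'$ in the event of Lemma~\ref{lem:base}, which has probability at least $1/2$, and let $I,x^0,y$ be as in that lemma. Put $\kappa=n^{-C_1}$, where $C_1$ is a sufficiently large absolute constant. None of the norm bounds below depends on $C_1$.

\noindent\textbf{Step 2: a face on which the objective is almost constant.}
Put $g=-G_I^\top y/\kappa$, and let $g^*$ be the vector in Lemma~\ref{lem:gadget}. Consider the event
\begin{equation}\label{eq:event1}
\|g-g^*\|_\infty\le\zeta,\qquad\|G_I\|_F^2\le5m(k+1),\qquad\|G\|_F\le3n.
\end{equation}
We have $G_I^\top y\sim\mathcal N(0,\|y\|^2I_{k+1})$ and $\kappa\le\|y\|\le n^C$. The first condition places this vector in a cube of side $2\kappa\zeta$ inside the centred ball of radius $\kappa$. It therefore has probability at least $(\kappa\zeta n^{-C})^{k+1}$.

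Extend $y/\|y\|$ by zeros to $\hat y\in\R^{n'}$. The matrix $G^\perp=G-\hat y\hat y^\top G$ is independent of $g$. By Markov's inequality, $\|G_I^\perp\|_F^2\le4m(k+1)$ and $\|G^\perp\|_F^2\le4n^2$ with probability at least $1/2$. The first condition in \eqref{eq:event1} also gives $\|\hat y^\top G\|\le1$. Hence \eqref{eq:event1} has probability at least $e^{-Ck^2}$. Condition on $G$ in this event, and put
\[
\bar x=\begin{pmatrix}x^0\\0\end{pmatrix},\qquad
\Xi=\begin{pmatrix}-(A'_I)^{-1}G_I\\ I_{k+1}\end{pmatrix}.
\]
Then $\|\bar x\|+\|\Xi\|_{\op}\le n^C$, and
\begin{equation}\label{eq:face}
a_i^\top\bar x=1,\quad\Xi^\top a_i=0\quad(i\in I),\qquad
\Xi^\top(e,0)=\kappa g,\qquad\Xi^\top(0,e_0)=e_0.
\end{equation}
By a dimension count, the $a_i$ with $i\in I$ form a basis of $\ker\Xi^\top$.

\noindent\textbf{Step 3: placing the last $2k$ constraints.}
Put $H=A''\Xi$ and $\beta=(\ind-A''\bar x)/\kappa$. With $H^*$ as in Lemma~\ref{lem:gadget}, consider the event
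\begin{equation}\label{eq:event2}
\|H-H^*\|_{\max}\le\zeta,\qquad\|\beta-\ind\|_\infty\le\zeta,\qquad\text{every row of $A''$ has norm at most }n^2.
\end{equation}
Let $a$ be a row of $A''$ and $h^*$ the corresponding row of $H^*$. By \eqref{eq:face}, the vector
\[
a^*=\frac{1-\kappa}m\sum_{i\in I}a_i+(0,h^*)
\]
satisfies $\bar x^\top a^*=1-\kappa$ and $\Xi^\top a^*=h^*$. By Lemma~\ref{lem:base} and \eqref{eq:event1}, $\|a^*\|^2\le Ck$. Let $\Pi$ be the orthogonal projection onto the $(k+2)$-dimensional span of $\bar x$ and the columns of $\Xi$. The conditions on $a$ in \eqref{eq:event2} hold if
\[
\|\Pi(a-a^*)\|\le\kappa\zeta n^{-C}\qquad\text{and}\qquad\|a-\Pi a\|\le n.
\]
These two events are independent. The density of $\Pi a$ is at least $e^{-Ck}$ on the ball in question, so the first has probability at least $e^{-Ck^2}$. The second has probability at least $1/2$. Since the $2k$ rows are independent, \eqref{eq:event2} has probability at least $e^{-Ck^3}$.

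\noindent\textbf{Step 4: the planted vertices lie on the shadow.}
On these events, take any of the $2^{k-1}$ points $z$ of Lemma~\ref{lem:gadget}, with its data $B,\mu,\tau$. Put $x=\bar x+\kappa\Xi z$. The constraints in $I$ are tight at $x$. Also $A''x=\ind-\kappa(\beta-Hz)\le\ind$, with equality on $B$. The other constraints have slack at least $n^{-2}-\kappa n^C>0$. Thus $x\in K$.

Consider the objective $o=(e,\kappa\tau e_0)\in W$. By \eqref{eq:face},
\[
\Xi^\top\big(o-\kappa(A''_B)^\top\mu\big)=\kappa(g+\tau e_0-H_B^\top\mu)=0.
\]
Hence $o=\kappa(A''_B)^\top\mu+\sum_{i\in I}y'_ia_i$ for some $y'$. Comparing the first $m$ coordinates gives $\|y'-y\|\le\kappa n^C$, so $y'>0$ when $C_1$ is large. Since $H_B$ is invertible, $o$ is a strictly positive combination of $d$ independent constraints that are tight at $x$. Therefore $x$ is the unique maximizer of $o$ over $K$. Its projection is a vertex of the shadow, and no other point of $K$ has the same projection. It follows that $N\ge2^{k-1}\ge t$ with probability at least $e^{-Ck^3}$, which is \eqref{eq:lower}.

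\noindent\textbf{Step 5: moments.}
Let $C_2$ be the constant in \eqref{eq:lower}, and put $L=\sqrt{q/(2C_2)}$. For $q$ in the stated range, $n\le e^L\le2^{d/20}$. Hence $(\E N^q)^{1/q}\ge\exp(L-C_2L^3/q)=e^{L/2}$.
\end{proof}

\section{Discussion}\label{sec:discussion}

\subsection{Assumptions that remain essential}

\paragraph{A full-dimensional density.}
Lemma~\ref{lem:anti} adds multiples of one constraint to another. It does not apply to sparse perturbations or to constraints drawn uniformly from the sphere. We therefore do not answer Borgwardt's question for arbitrary rotationally symmetric laws.

\paragraph{A fixed plane.}
The plane may be random, provided it is independent of the data. Nothing is claimed for a plane chosen after the perturbation is seen, or for other pivot rules.

\subsection{Computational implications and further questions}

In the two examples, \eqref{eq:tail} shows that the shadow has polynomial size except with probability smaller than any inverse power of $n/\sigma$. A union bound transfers this to any method that follows polynomially many shadow paths in such instances, on planes independent of the perturbation. One such method is the complete two-phase algorithm in \cite[Section~4]{DH20} that combines Borgwardt's dimension-by-dimension procedure with interpolation.

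Three quantitative questions remain open. First, the exponent in the threshold $(n/\sigma)^C$ is very large, and we have not tried to optimize it; the known bounds on the mean have small exponents and are polylogarithmic in $n$. Second, we do not know whether $N/\E N\to1$ in probability in the Gaussian model when $n/d$ is a large constant. Third, our upper and lower bounds on $-\log\Prob(N\ge t)$ differ by a factor of order $(\log\log t)^2$.

\appendix

\section{Preliminary results}\label{app:prelim}

\begin{lemma}[The Gaussian models]\label{lem:examples}
Examples~\ref{ex:general} and~\ref{ex:unit} satisfy Assumption~\ref{ass:stable} with $\delta=c\sigma^2n^{-9}$.
\end{lemma}

The next two lemmas are used only for the lower bound.

\begin{lemma}[A robust exponential shadow]\label{lem:gadget}
Let $k\ge2$ and $\zeta=100^{-k}$. Write the $2k$ inequalities $z_l\pm2z_{l-1}\le1$, $1\le l\le k$, in the variables $z_0,\dots,z_k$ as $H^*z\le\ind$, and put $g^*=\sum_{l=1}^k8^{-l}e_l$. Suppose that $H,\beta,g$ differ entrywise from $H^*,\ind,g^*$ by at most $\zeta$. Then there are $2^{k-1}$ distinct points $z$ with $\|z\|_\infty\le2$ and $Hz\le\beta$, each of which admits a set $B$ of $k+1$ rows, a vector $\mu\in(0,1]^B$ and a number $\tau$ such that
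\[
H_B\text{ is invertible},\qquad H_Bz=\beta_B,\qquad H_B^\top\mu=g+\tau e_0.
\]
\end{lemma}

\begin{lemma}[A well-conditioned optimal vertex]\label{lem:base}
Let $n$ be sufficiently large, $0.9n\le n'\le n$ and $2\le m\le0.36n'$. Let $A'\in\R^{n'\times m}$ be standard Gaussian, with rows $a'_i$, and let $e$ be the first coordinate vector. With probability at least $1/2$, we have $\|A'\|_{\max}\le n$, and there is a set $I$ of $m$ rows such that $x^0=(A'_I)^{-1}\ind$ and $y=(A'_I)^{-\top}e$ satisfy
\[
\|(A'_I)^{-1}\|_{\op}\le n^C,\quad\min_{i\in I}y_i\ge n^{-C},\quad\min_{j\notin I}\big(1-\langle a'_j,x^0\rangle\big)\ge n^{-2},\quad\Big\|\frac1m\sum_{i\in I}a'_i\Big\|^2\le12\log n.
\]
\end{lemma}

\section{Proofs for Appendix~\ref{app:prelim}}

\subsection{Proof of Lemma~\ref{lem:examples}}

\begin{proof}
In both examples, $V$ is a function of a standard Gaussian vector of dimension $(d+1)n\le n^2$. Let $\Omega$ be the image of the ball of radius $3n^2$. Gaussian concentration gives $\Prob(V\notin\Omega)\le e^{-2n^4}$, and $\|V\|_F\le Cn^3$ on $\Omega$.

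We claim that $\|\nabla\log f\|_F\le Cn^5/\sigma^2$ within distance $e^{-4}$ of $\Omega$. In Example~\ref{ex:general} this is immediate, since the gradient is $-(V-\E V)/\sigma^2$. In Example~\ref{ex:unit}, the log-density of the $i$th column at $v=\rho(a,1)$ is
\[
\text{const}-(d+1)\log\rho-\frac{n^4\log^2\rho}2-\frac{\|a-\bar a_i\|^2}{2\sigma^2}.
\]
In the region considered, $e^{-4}\le\rho\le e^4$ and $\|a\|\le Cn^2$. The gradient in $v$ therefore has norm at most $Cn^4/\sigma^2$, which proves the claim.

If $V\in\Omega$ and $\|E\|_{\max}\le\delta$, then $\|VE\|_F\le Cn^4\delta\le e^{-4}$. Hence $\log f$ changes by at most $Cn^9\delta/\sigma^2\le\log2$ between $V$ and $V+VE$, provided $c$ is small.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:gadget}}

\begin{proof}
\noindent\textbf{Step 1: the unperturbed system.}
For $\omega\in\{\pm1\}^{k-1}$, let $B$ consist of the rows $z_l+2\omega_lz_{l-1}\le1$ for $l<k$, together with both rows for $l=k$. Back-substitution shows that $H_B^*$ is invertible, and that its inverse has norm at most $1$ as an operator on $\ell_\infty$. The solution of $H_B^*z^*=\ind$ is
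\[
z_k^*=1,\qquad z_{k-1}^*=0,\qquad z_{l-1}^*=\omega_l(1-z_l^*)/2\quad(1\le l<k).
\]
By downward induction, $z_{l-1}^*$ has sign $\omega_l$ and modulus in $[2^{l-k},1-2^{l-k}]$. The row of level $l$ that is not in $B$ has slack $4|z_{l-1}^*|>2^{-k}$.

Give each of the two rows of level $k$ the multiplier $8^{-k}/2$. For the other rows of $B$, put
\[
\mu_{k-1}^*=8^{1-k},\qquad\mu_l^*=8^{-l}-2\omega_{l+1}\mu_{l+1}^*\quad(1\le l\le k-2).
\]
Then $8^l\mu_l^*\in[2/3,4/3]$ by induction, and $(H_B^*)^\top\mu^*=g^*+\tau e_0$ with $\tau=2\omega_1\mu_1^*$. All entries of $\mu^*$ are at least $8^{-k}/2$, and $\|\mu^*\|_1\le1/2$.

\noindent\textbf{Step 2: the perturbation.}
Since $(k+1)\zeta\le1/2$, the matrix $H_B$ is invertible, and its inverse has norm at most $2$ on $\ell_\infty$. Put $z=H_B^{-1}\beta_B$ and $\mu=H_B^{-\top}(g+\tau e_0)$. Then
\[
\|z-z^*\|_\infty\le2(k+2)\zeta<2^{-k},\qquad\|\mu-\mu^*\|_1\le4(k+1)\zeta<8^{-k}/2.
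\]
Each slack changes by at most $16k\zeta<2^{-k}$. Hence $z$ is feasible and $\mu\in(0,1]^B$. The signs of $z_0,\dots,z_{k-2}$ still determine $\omega$, so the $2^{k-1}$ points are distinct.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:base}}

\begin{proof}
Let $K'=\{x:A'x\le\ind\}$, and let $e=e_1,\dots,e_m$ be the coordinate vectors of $\R^m$. We show that each required property fails with probability $o(1)$ as $n\to\infty$. This is clear for $\|A'\|_{\max}\le n$.

\noindent\textbf{Step 1: boundedness.}
Let $Q$ be the convex hull of the rows. Wendel's theorem \cite{Wen62} states that
\[
\Prob(0\notin Q)=2^{1-n'}\sum_{j<m}\binom{n'-1}j,
\]
which is at most $e^{-cn}$ by Hoeffding's inequality. Translating all rows by a vector of length $n^{-2}$ changes their joint law by at most $n^{-3/2}$ in total variation. So $Q$ contains all $2m$ points $\pm n^{-2}e_l$ with probability $1-o(1)$, and then $K'\subseteq[-n^2,n^2]^m$. On this event the maximizer $x^0$ of $e$ is almost surely unique and has exactly $m$ tight rows. Let $I$ be the set of these rows.

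\noindent\textbf{Step 2: conditioning and multipliers.}
By Theorem~\ref{thm:upper}, the shadow of $K'$ on any fixed plane has expected size at most $n^{C_3}$, for an absolute constant $C_3$. Put $\theta=n^{-C_3-2}$, and consider the shadow on the span of $e$ and $e_l$, where $l\ge2$. By rotation invariance, the probability that $K'$ is bounded and some outer edge normal lies within angle $\theta$ of $e$ is at most $\theta n^{C_3}/\pi$. Hence, with probability $1-o(1)$, the vertex $x^0$ maximizes all the objectives $e\pm\theta e_l$.

Put $R=(A'_I)^{-\top}$. Then $R(e\pm\theta e_l)\ge0$, so the $i$th row of $R$ satisfies $\|R_i\|_\infty\le y_i/\theta$. Since $\sum_iy_i=\langle e,x^0\rangle\le n^2$, we get $\|R\|_{\op}\le n^3/\theta$. Since $1=\langle R_i,a'_i\rangle\le n^2\|R_i\|_\infty$, we also get $y_i\ge\theta/n^2$.

\noindent\textbf{Step 3: slacks and the mean row.}
Condition on a given set $I$ being the optimal basis, and on $A'_I$. The variables $\langle a'_j,x^0\rangle$, $j\notin I$, are then independent centred Gaussians conditioned to be at most $1$. Every centred Gaussian density is at most $1/2$ on $[1/2,1]$, and each conditioning event has probability at least $1/2$. Each slack is therefore below $n^{-2}$ with probability at most $n^{-2}$, and a union bound applies.

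Finally, for a fixed set $I$, the mean of its rows has law $\mathcal N(0,I_m/m)$. Its squared norm exceeds $12\log n$ with probability at most $2^{m/2}n^{-3m}$. There are at most $n^m$ sets $I$.
\end{proof}

\section{Proofs for Section~\ref{sec:upper}}

\subsection{Proof of Lemma~\ref{lem:flags}}

\begin{proof}
(a) We may assume $N\ge1$. By genericity, $K$ is pointed and exactly $d$ constraints are tight at each vertex. In particular, $K$ has interior points. The shadow is thus a two-dimensional polyhedron, and it has at least $N$ edges.

Let $o\in W$ be the outer unit normal of an edge, and let $x$ be a vertex of $K$ that maximizes $o$. Let $B$ be the set of constraints tight at $x$. Then $o=\sum_{i\in B}\lambda_ia_i$ with $\lambda\ge0$. Some $\lambda_i$ vanishes, because $x$ is not the only maximizer. Since $V\lambda\in U$ and $\lambda\ne0$, genericity shows that exactly $d-1$ of the $\lambda_i$ are positive. The vector $s=V^\top(-x,1)$ vanishes on $B$ and is positive elsewhere. Hence $(\supp\lambda,[n]\setminus B)$ is a flag of $(\varnothing,\varnothing)$. This flag determines $o$, so distinct edges give distinct flags.

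(b) Let $V'$ be the sheared matrix, and let $\lambda',s'$ be the two proposed vectors. They are nonzero, and $V'\lambda'=V\lambda^F$ and $s'=(V')^\top u^F$. If $i\in P_F$, then $s'=s^F$ and $\supp\lambda'\subseteq P_F$. If $j\in Z_F$, then $\lambda'=\lambda^F$ and $\supp s'\subseteq Z_F$. As $V'$ is generic, these vectors satisfy \eqref{eq:frame} for $V'$.

(c) Let $F$ be compatible with $M$. By (b), a shear with $i\in\cC$ changes only the contracted entry $\lambda^F_i$, and a shear with $j\in\cD$ changes only the deleted entry $s^F_j$. Being a flag of $M$ and witnessing $\mv$ depend only on free entries. Thus $Y(\mv)$ is invariant almost everywhere under each harmless shear.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:anti}}

\begin{proof}
Fix $\mathcal E\in\Sigma_{M'}$ and a frame $F$ compatible with $M$. Assume that $S\cup\{h\}\subseteq P_F$ for a primal move, and $S\cup\{h\}\subseteq Z_F$ for a dual move; no other frame can be a witness. Let $\mathcal B$ be the set of generic $V\in\mathcal E$ for which $F$ is a flag of $M$. For $z\in[0,\delta]^S$, define a ratio vector $r(V)$ and a linear map $\Theta_z$ by
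\begin{align*}
\text{primal:}&\qquad r(V)=(\lambda^F_i/\lambda^F_h)_{i\in S},&&\Theta_z:\ v_h\mapsto v_h-\textstyle\sum_{i\in S}z_iv_i,\\
\text{dual:}&\qquad r(V)=(s^F_i/s^F_h)_{i\in S},&&\Theta_z:\ v_i\mapsto v_i+z_iv_h\quad(i\in S).
\end{align*}
On $\mathcal B$ all entries of $r$ are positive, and $F$ is a witness exactly when $r\in(0,\eta]^S$.

For either way of forming $M'$, the map $\Theta_z$ is a composition of shears that are harmless for $M'$. It therefore preserves Lebesgue measure, and it preserves $\mathcal E$ up to a null set. By Lemma~\ref{lem:flags}(b), almost everywhere it replaces $r$ by $r+z$ and changes no other entry of $\lambda^F$ or $s^F$. Since $z\ge0$, the frame $F$ remains a flag of $M$. Hence the set $\mathcal B_0=\mathcal B\cap\Omega\cap\{r\in(0,\eta]^S\}$ satisfies, up to a null set,
\[
\Theta_z\mathcal B_0\subseteq\mathcal B\cap\{r\in z+(0,\eta]^S\}.
\]
The sets on the right are disjoint as $z$ ranges over $(\eta\mathbb Z\cap[0,\delta])^S$, and this grid has at least $(\delta/\eta)^w$ points. By Assumption~\ref{ass:stable},
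\[
\Prob(\Theta_z\mathcal B_0)=\int_{\mathcal B_0}f(\Theta_zV)\,dV\ge\tfrac12\Prob(\mathcal B_0).
\]
Thus $\Prob(\mathcal B_0)\le2(\eta/\delta)^w\Prob(\mathcal B)$. Summing over $F$ gives
\[
\E[Y(\mv)\ind_\Omega\ind_{\mathcal E}]\le2(\eta/\delta)^w\,\E[\Phi(M)\ind_{\mathcal E}]\qquad\text{for every }\mathcal E\in\Sigma_{M'},
\]
which is \eqref{eq:anti}.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:balance}}

\begin{proof}
Discard every member that witnesses a cheap move of precision $\eta$. These moves are not popular. By \eqref{eq:movecount}, the fraction discarded is at most $\sum_{w\ge1}(2n)^{2w}\delta^{3w}\le1/2$.

Contracting an index $i$ keeps a fraction $p_i$ of $\cG$, and deleting it keeps a fraction $1-p_i$. Since $1-1/J\ge J^{-1/J}$ for $J\ge5$, a move of weight one is cheap if it contracts an index of $T^+$ or deletes an index of $T^-$.

Suppose that a member violates $(\eta,0)$-balance on $T^+$. Then it meets the primal or the dual condition with $S=\{i\}$ and $h,i\in T^+$. Both types allow one of these two indices to be contracted, so the member witnesses a cheap move. The same argument, with deletion, applies to $T^-$.

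Suppose that a member violates $(\eta,J)$-balance on $T^0$. Then it meets one of the two conditions with $|S|=J$ and $h\in T^0$. Deleting $h$ in the primal case, or contracting $h$ in the dual case, keeps a fraction greater than $1/J$. This move is cheap. Every violating member has therefore been discarded.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:rank}}

\begin{proof}
\noindent\textbf{Step 1: fix the scales.}
We may assume $|\cG|\ge2$. Then every $\lambda^F$ and every $s^F$, $F\in\cG$, has a nonzero free entry. Normalize these vectors so that their free entries are nonnegative, with maximum $1$. On $\cR_M$, each of the numbers $\|\lambda^F_{T_a}\|_\infty$ and $\|s^F_{T_a}\|_\infty$ is zero or lies in $(\delta e^{-n^4},1]$. Round each nonzero one up to a power of $2$. Each number then takes at most $2n^4+2\log(1/\delta)+2\le\delta^{-5}$ values.

There is thus a subfamily $\cG_1$, with $|\cG_1|\ge\delta^{40}|\cG|$, on which the rounded values are constants $\alpha_a$ and $\beta_a$. Choose $a$ to maximize $\nu=\alpha_a\beta_a$. If $\nu=0$, then $P_F\cap Z_G\cap T_a$ is empty for all $F,G\in\cG_1$, and we are done. Assume $\nu>0$.

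\noindent\textbf{Step 2: a matrix of rank three.}
For $F,G\in\cG_1$, put
\[
\Gamma(F,G)=\langle V\lambda^F,u^G\rangle=\langle\lambda^F,s^G\rangle=\sum_{i\in P_F\cap Z_G}\lambda^F_is^G_i.
\]
Since $V\lambda^F\in U$, the matrix $\Gamma$ has rank at most $3$. Its diagonal is zero. Every index in the sum varies, so it is free and lies in one of the given sets. Every term therefore lies in $(0,\nu]$, and $0\le\Gamma\le n\nu$.

Equip the row space of $\Gamma$ with the maximum norm. By the usual volume bound, its ball of radius $n\nu$ is covered by at most $(1+16n/\eta^2)^3\le\delta^{-3}\eta^{-6}$ balls of radius $\eta^2\nu/8$. Let $\cG'$ consist of the members whose rows lie in the most populated ball. Then $|\cG'|\ge\delta^{43}\eta^6|\cG|\ge\eta^7|\cG|$, and
\[
\Gamma(F,G)=\Gamma(F,G)-\Gamma(G,G)\le\eta^2\nu/4\qquad\text{for all }F,G\in\cG'.
\]
An index $i\in P_F\cap Z_G\cap T_a$ with $\lambda^F_i>\eta\|\lambda^F_{T_a}\|_\infty$ and $s^G_i>\eta\|s^G_{T_a}\|_\infty$ would by itself contribute more than $\eta^2\nu/4$. So every index of $P_F\cap Z_G\cap T_a$ fails one of these two inequalities. By balance, at most $2m_a$ indices do so.
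\end{proof}

\subsection{Proof of Proposition~\ref{prop:script}}

\begin{proof}
Start with a family in $M$ of size at least $t/n$, obtained by fixing the spare index. We shrink it by the procedure below, keeping track of the current minor and of the moves performed. We stop as soon as their total weight reaches $J^2$. Throughout, the current family is also a family in the initial minor $M$, and Lemma~\ref{lem:rank} is always applied in $M$.

\noindent\textbf{Step 1: the first round.}
Perform cheap and popular moves of precision $\eta_1$ for as long as one exists. Then apply Lemma~\ref{lem:balance}, and denote its three sets by $T_1^+,T_1^-,T_1^0$. They contain all varying indices. Apply Lemma~\ref{lem:rank} to these sets. If it selects $T_1^+$ or $T_1^-$, no index of that set varies any more; remove the set from the list and apply the lemma again. After at most three applications it selects $T_1^0$. From then on,
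\begin{equation}\label{eq:local}
|P_F\cap Z_G\cap T_1^0|\le2J\qquad\text{for all members }F,G.
\end{equation}

\noindent\textbf{Step 2: the second round.}
Perform cheap and popular moves of precision $\eta_2$ for as long as one exists. Let $p_i$ be the frequencies in the resulting family, and let $T_2^+,T_2^-,T_2^0$ be its sets \eqref{eq:classes}. Averaging \eqref{eq:local} over $F$ and $G$ gives
\[
\sum_{i\in T_1^0\cap T_2^0}p_i(1-p_i)\le2J.
\]
Each term is at least $1/(2J)$, so $|T_1^0\cap T_2^0|\le4J^2$. Pass to the subfamily given by Lemma~\ref{lem:balance}.

By \eqref{eq:local}, any two of the sets $P_F\cap T_1^0\cap T_2^0$ differ in at most $4J$ elements. There are therefore at most $(4J^2+1)^{4J}\le J^{12J}\le1/\eps$ such sets. Keep the members that share the most common one. Every varying index now lies in one of $T_1^+,T_1^-,T_2^+,T_2^-$, and all four sets are $(\eta_2,0)$-balanced. Apply Lemma~\ref{lem:rank} four times, each time removing the selected set from the list. No varying index remains, so the final family has one member.

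\noindent\textbf{Step 3: the procedure stops early.}
While the total weight is below $J^2$, the moves together keep a fraction at least $J^{-J}$, because they are cheap. Also $4nJ^J\le\delta^{-1}\eps^{-1/12}\le1/\eps$. If the procedure ran to its end, the final family would have size at least
\[
\frac t{4nJ^J}\cdot\eta_1^{21}\cdot\eps\cdot\eta_2^{28}\ge t\,\eps^{1+84+1+2464}=\eps^{-450}>1,
\]
which is impossible. Hence the total weight reaches $J^2$. At that moment it is less than $J^2+J$, so the moves performed form a script.

Just before a move of the first round, the family has size at least $\eps t=(\eta_1/\eps^3)t$. Just before a move of the second round, it has size at least $\eps\eta_1^{21}t=(\eta_2/\eps^3)t$. Each move was popular, and the members of the current family are flags of the current minor. A move of weight $w$ and precision $\eta$ therefore has at least
\[
\delta^{3w}(\eta/\eps^3)\,t\ge(\delta^3\eta/\eps^3)^w\,t
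\]
witnesses. The script is abundant.
\end{proof}

\end{document}
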